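# Asynchrony Entails Quasi-Acyclicity

Claude

*Autonomous unpublished manuscript*

## Abstract

Reiter showed that on finite digraphs, asynchronous distributed automata capture the least-fixpoint fragment of the backward μ-calculus, provided their state diagrams have no cycles other than self-loops. He asked whether this proviso is needed. We prove that it is not, whether or not messages can be lost. It even suffices that the automaton tolerates nodes waking up at different times and then running in lockstep. The resulting languages are exactly the MSO-definable languages of synchronous automata.

Our translation is effective and turns $n$ states into a formula of size $2^{O(n)}$, which is optimal. The theorem fails if the speeds of nodes and links may vary only by a fixed factor, however large. We also answer a second question of Reiter: asynchrony is undecidable in general, but decidable for quasi-acyclic automata.

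**Keywords.** Distributed automata, Asynchrony, Modal μ-calculus, Monadic second-order logic, Decidability.

## 1 Introduction

The aim of this paper is to determine the expressive power of asynchronous distributed automata.

**What is the question?** A distributed automaton is a finite-state machine placed on every node of a digraph. Each copy updates its state according to the set of states received from its incoming neighbors. The automaton is *asynchronous* if its verdict does not depend on the timing of updates and messages. It is *quasi-acyclic* if no node can return to a state it has left. Reiter [Rei17; Rei18, §4.2] proved that automata with both properties are equivalent to the *backward μ-fragment*, that is, backward modal logic with least fixpoints. His thesis asks whether quasi-acyclicity can be dropped [Rei18, §7.1.2], and whether asynchrony is decidable [Rei18, §7.1.3].

**Where is the difficulty?** Reiter's formula has one variable for every sequence of states that a node can traverse. With cycles there are infinitely many such sequences, and a chain of nodes connected by lossless links can simulate a Turing machine. We therefore do not describe runs at all. We show instead that an asynchronous automaton can extract only a bounded amount of information from any part of its input.

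### 1.1 Background

The link between distributed algorithms and modal logic is due to Hella et al. [HJK+15]. Kuusisto [Kuu13] characterized unrestricted synchronous automata and showed that they recognize languages not definable in monadic second-order logic (MSO). Their emptiness problem is undecidable [KR17]. Esparza and Reiter [ER20] classified asynchronous automata that reach consensus on undirected graphs. They remark, without proof, that timing independence is undecidable in that model. More recently, Bonet [Bon26] characterized a class of recurrent graph neural networks by a different fragment of the μ-calculus. To our knowledge, both of Reiter's questions have remained open.

Ahvonen, Heiman, Kuusisto and Lutz [AHKL24] showed that, relative to MSO, recurrent graph neural networks are equivalent to synchronous finite automata that can count neighbors. A second proof [AHK25] constructs quasi-acyclic synchronous automata on trees. Both proofs examine all continuations of a finite part of the input, an idea we reuse in Section 5. The MSO clause of our main theorem is a close relative of these results. It is also related to the study of the first level of the μ-calculus hierarchy [KW02], and to the characterization of bisimulation-invariant MSO on finite graphs [CDK25].

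### 1.2 Contributions

We remove quasi-acyclicity from Reiter's theorem, for both lossy and lossless links. We also replace asynchrony by a much weaker hypothesis, under which no message is ever delayed or lost and only the starting times of the nodes vary. Like Reiter, we duplicate incoming neighbors. The new step is to use the duplicates of one neighborhood to make another one invisible.

Our formulas have size polynomial in the transition table, whereas Reiter's disjunction over sets of traces gives a doubly exponential bound in the number of states. We show that our bound is optimal and that the timing hypothesis cannot be replaced by bounded asynchrony. Finally, we settle the decidability question.

### 1.3 Outline

Section 2 gives the definitions and Section 3 states the results. The equivalence is proved in Sections 4 and 5. Sections 6 and 7, which are independent of each other, treat bounded asynchrony and decidability. Section 8 lists what remains open.

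## 2 Preliminaries

Let $\Sigma=\{0,1\}^s$. Unless stated otherwise, a *digraph* $G=(V,E,\lambda)$ is finite and has a labeling $\lambda\colon V\to\Sigma$. A *pointed digraph* $G[v]$ has a distinguished node $v$, and a *language* is a set of pointed digraphs closed under isomorphism. Without qualification, "neighbor" means incoming neighbor.

A *distributed automaton* $A=(Q,\delta_0,\delta,F)$ has a finite state set $Q$, maps $\delta_0\colon\Sigma\to Q$ and $\delta\colon Q\times 2^Q\to Q$, and accepting states $F\subseteq Q$. It is *quasi-acyclic* if the arcs $q\to\delta(q,S)$ form no cycles other than self-loops.

A *timing* of $G$ declares some nodes and edges *active* at each step $t=1,2,\dots$, each of them infinitely often. It determines a *run* as in [Rei18, §4.1]. At time $0$, every node $u$ is in state $\delta_0(\lambda(u))$, and every edge $uv$ holds a FIFO buffer containing just that state. Step $t$ leads from time $t-1$ to time $t$ in three phases:

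1. Every active node *sees* the set $S$ of first entries of its incoming buffers, and moves from its state $q$ to $\delta(q,S)$.
2. Every node whose state has changed appends the new state to its outgoing buffers.
3. Every active edge whose buffer has at least two entries deletes the first one.

The run *accepts* at $v$ if $v$ visits $F$. The language of $A$ is defined by the *synchronous* timing, in which everything is always active.

**Definition 2.1 (Timings).** A timing is

- *lossless* if $v$ is active whenever some edge $uv$ is;
- *staggered* if there are delays $d\colon V\to\mathbb N$, with $d(u)\ge d(v)$ for all $uv\in E$, such that $v$ and its incoming edges are active exactly at the steps $t>d(v)$;
- *$k$-fair* if every node and every edge is active at least once in any $k$ consecutive steps.

An automaton is *consistent* for a class of timings if, on every pointed digraph, all timings of the class give the same verdict. It is *asynchronous*, *lossless-asynchronous* or *start-tolerant* if it is consistent for all timings, all lossless timings or all staggered timings, respectively.

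Staggered timings are lossless and include the synchronous one. Under a staggered timing, every buffer always contains just the current state of its sender. Indeed, if $u$ changes state at step $t$, then $t>d(u)\ge d(v)$, so $uv$ is active.

A formula of the *backward μ-fragment* has the form $\mu(X_1,\dots,X_m).(\varphi_1,\dots,\varphi_m)$. The $\varphi_i$ are built from $\top$, $\bot$, label bits, negated label bits and unnegated variables, using $\vee$, $\wedge$, $\Diamond$ and $\Box$. The modalities range over incoming neighbors. The formula holds at the nodes in the first component of the simultaneous least fixpoint. That fixpoint is the limit of the *approximants* obtained by iterating from empty sets. Every such formula is expressible in MSO.

**Fact 2.2** ([Rei18, §4.3]). *Every formula of the backward μ-fragment can be effectively converted into an equivalent quasi-acyclic asynchronous automaton.*

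**Fact 2.3** ([Koz88, SE89]). *Satisfiability for the modal μ-calculus is decidable, and satisfiable formulas have finite models. Hence equivalence of formulas on finite digraphs is decidable.*

Let $\sim_0$ relate all pointed digraphs. Write $G[v]\sim_{j+1}G'[v']$ if $v$ and $v'$ have the same label and every neighbor of either node is $\sim_j$-related to some neighbor of the other. Pointed digraphs related by every $\sim_j$ are *bisimilar*.

A language $L$ is *open* if for every $H\in L$ there is a $j$ such that $H'\sim_j H$ implies $H'\in L$. Open languages are closed under bisimilarity. The language of every automaton is open, since by induction $\sim_{t+1}$-related nodes traverse the same states up to time $t$ in the synchronous runs.

## 3 Equivalence with the backward μ-fragment

**Theorem 3.1 (Main result).** *For every language $L$, the following are equivalent.*

1. *$L$ is definable in the backward μ-fragment.*
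2. *$L$ is recognized by a quasi-acyclic asynchronous automaton.*
3. *$L$ is recognized by an asynchronous automaton.*
4. *$L$ is recognized by a lossless-asynchronous automaton.*
5. *$L$ is recognized by a start-tolerant automaton.*
6. *$L$ is recognized by a distributed automaton and definable in MSO.*

*Proof.* Fact 2.2 shows that (1) implies (2), and therefore also (6). The implications (2)⇒(3)⇒(4)⇒(5) hold by definition. Under (5) or (6), the language is open and has a *summary*, by Proposition 4.3 or Lemma 4.2, respectively. Proposition 5.1 then yields (1). ∎

**Theorem 3.2 (Size of the translation).** *Given a start-tolerant automaton with $n$ states, one can compute an equivalent formula of size $2^{O(n+s)}$. Size $2^{\Omega(n+s)}$ is necessary in the worst case, even for quasi-acyclic asynchronous automata.*

In particular, emptiness and equivalence are decidable for automata known to be start-tolerant. The next result shows that the delays must be allowed to be arbitrarily long.

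**Theorem 3.3 (Bounded asynchrony).** *For every $k\ge1$, there is an automaton that is consistent for $k$-fair timings and whose language is not definable in MSO.*

**Theorem 3.4 (Deciding asynchrony).** *It is undecidable whether a given automaton is asynchronous, whether it is lossless-asynchronous, and whether it is start-tolerant. The first two problems are decidable for quasi-acyclic automata.*

In the last two theorems, the number of label bits depends on the automaton.

## 4 Hiding one neighborhood behind another

A *family* is a finite, possibly empty list of pointed digraphs, with repetitions allowed. For $a\in\Sigma$ and a family $\mathcal H$, we form $a(\mathcal H)$ as follows. Take the disjoint union of the members, add a new distinguished node labeled $a$, and join each former distinguished node to it by an edge. Every $G[v]$ is bisimilar to $\lambda(v)\bigl((G[u])_{uv\in E}\bigr)$.

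A *context* is a composition of zero or more operations $H\mapsto a(H,\mathcal K)$, where $a$ is a label and $\mathcal K$ a family. Given an open language $L$, we use the Myhill–Nerode equivalence
$$H\equiv H' \quad\text{iff}\quad \text{for all contexts } C,\;\; C(H)\in L\Leftrightarrow C(H')\in L .$$
It has two basic properties.

- **(E1)** Bisimilar pointed digraphs are equivalent, because contexts preserve bisimilarity. In particular, repeating members of $\mathcal H$ does not change the class of $a(\mathcal H)$.
- **(E2)** If $H_i\equiv H_i'$ for all $i$, then $a((H_i)_i)\equiv a((H'_i)_i)$. To see this, replace the members one at a time.

**Definition 4.1 (Summary).** Let $\Omega$ be a finite set, and let $\pi$ map pointed digraphs to subsets of $\Omega$. For a family, put $\pi(\mathcal H)=\bigcup_{H\in\mathcal H}\pi(H)$. We call $\pi$ a *summary* for $L$ if
$$\pi(\mathcal H)=\pi(\mathcal H')\quad\text{implies}\quad a(\mathcal H)\equiv a(\mathcal H')\ \text{ for all } a\in\Sigma .$$

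**Lemma 4.2.** *If $L$ is open and MSO-definable, then $\equiv$ has finitely many classes and $L$ has a summary.*

*Proof.* Let $r$ be the quantifier rank of a definition of $L$, and suppose that $H$ and $H'$ satisfy the same MSO formulas of rank $r$. Duplicator then wins the $r$-round MSO game on them (see [Lib04, Ch. 7]). Her strategy extends by the identity to $C(H)$ and $C(H')$, because only the distinguished node of $H$ or $H'$ is adjacent to the context. Thus $H\equiv H'$, and there are finitely many classes.

Let $\Omega$ be the set of classes, and let $\pi(H)$ contain just the class of $H$. If two families meet the same classes, we repeat members until they can be matched class by class. Then (E1) and (E2) apply. ∎

The following proposition is the only place in the proof of Theorem 3.1 where we manipulate timings.

**Proposition 4.3.** *The language of a start-tolerant automaton with $n$ states has a summary with $|\Omega|=3n$.*

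*Proof.* Let $x_H(0),x_H(1),\dots$ be the states of the distinguished node in the synchronous run on $H$. This sequence is ultimately periodic. Let $I(H)=\{x_H(0)\}$, let $W(H)$ be the set of states that occur in the sequence, and let $R(H)$ be the set of those that occur infinitely often. Put $\Omega=Q\times\{1,2,3\}$ and
$$\pi(H)=(I(H)\times\{1\})\,\cup\,(W(H)\times\{2\})\,\cup\,(R(H)\times\{3\}).$$

Suppose that $\pi(\mathcal H)=\pi(\mathcal H')$, and denote the three common unions by $I$, $W$ and $R$. Choose $p$ so large that every member $H$ of either family satisfies
$$\{x_H(0),\dots,x_H(p)\}=W(H),\qquad \{x_H(t),\dots,x_H(t+p)\}=R(H)\quad\text{for all } t\ge p .$$

Let $\mathcal K$ contain one copy of each member of $\mathcal H$ for each delay $d\in\{0,\dots,3p\}$. Let $\mathcal K'$ contain one copy of each member of $\mathcal H'$ for each delay $d\in\{p,\dots,2p\}$. Fix a label $a$ and a context $C$, and consider $C(a(\mathcal K))$ and $C(a(\mathcal K,\mathcal K'))$. Give all nodes of a copy the delay of that copy, and give all other nodes delay $0$. No edge enters a copy, so both timings are staggered.

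At time $t$, a copy of $H$ with delay $d$ displays the state $x_H(\max(0,t-d))$. Hence $\mathcal K$ and $\mathcal K'$ display the sets
$$S(t)=\{x_H(i): H\in\mathcal H,\ \max(0,t-3p)\le i\le t\},$$
$$S'(t)=\{x_H(i): H\in\mathcal H',\ \max(0,t-2p)\le i\le \max(0,t-p)\}.$$
By the choice of $p$:

- for $t\le p$, we have $S'(t)=I\subseteq S(t)$;
- for $p\le t\le 3p$, we have $S'(t)\subseteq W=S(t)$;
- for $t\ge 3p$, we have $S'(t)=R\subseteq S(t)$.

So $S(t)\cup S'(t)=S(t)$ at all times. The node to which the copies are attached therefore sees the same sets in both runs. It follows that all nodes outside the copies, including the distinguished one, behave identically in both runs.

By start-tolerance, these two runs give the synchronous verdicts. Since $C$ was arbitrary, $a(\mathcal K)\equiv a(\mathcal K,\mathcal K')$, and (E1) gives $a(\mathcal H)\equiv a(\mathcal H,\mathcal H')$. Exchanging the roles of the families gives $a(\mathcal H')\equiv a(\mathcal H,\mathcal H')$. ∎

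## 5 Ruling out types using least fixpoints

On an acyclic digraph, a summary lets us compute the class of every node from the sources onward. On a cycle there is no starting point. We therefore begin with all classes as candidates and rule them out step by step.

**Proposition 5.1.** *If an open language $L$ has a summary $\pi$ over $\Omega$, then it is defined by a formula of the backward μ-fragment of size $2^{O(|\Omega|+s)}$.*

*Proof.* A *type* is a pair $\theta=(a,Z)$ such that $a\in\Sigma$ and $Z=\pi(\mathcal H)$ for some family $\mathcal H$. For each type, fix such a family and put $H_\theta=a(\mathcal H)$ and $o(\theta)=\pi(H_\theta)$. Since $\pi$ is a summary,
$$a(\mathcal H')\equiv H_{(a,\pi(\mathcal H'))}\quad\text{for every family }\mathcal H'. \tag{1}$$

Our formula $\varphi$ has a first variable $X_1$, and a variable $X_\theta$ for each type, read as "$\theta$ is ruled out". Let $\chi_a$ express that the label differs from $a$. For $\theta=(a,Z)$, and with $\eta$ ranging over types, the bodies are
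$$\varphi_1=\bigwedge_{\eta:\,H_\eta\notin L}X_\eta,\qquad 
\varphi_\theta=\chi_a\ \vee\ \Diamond\!\!\bigwedge_{\eta:\,o(\eta)\subseteq Z}\!\!X_\eta\ \vee\ \bigvee_{\omega\in Z}\Box\!\!\bigwedge_{\eta:\,\omega\in o(\eta)\subseteq Z}\!\!X_\eta .$$
There are at most $2^{|\Omega|+s}$ types, which gives the size bound.

Fix a digraph $G$. Let $T^j(v)$ be the set of types $\theta$ such that $v$ is *not* in the $j$-th approximant of $X_\theta$. Then $T^0(v)$ contains all types. A type $(a,Z)$ lies in $T^{j+1}(v)$ if and only if

- (i) $\lambda(v)=a$;
- (ii) every neighbor $u$ of $v$ has some $\eta\in T^j(u)$ with $o(\eta)\subseteq Z$;
- (iii) for every $\omega\in Z$, some neighbor $u$ of $v$ has some $\eta\in T^j(u)$ with $\omega\in o(\eta)\subseteq Z$.

Moreover, $G[v]\models\varphi$ if and only if there is a $j$ such that $H_\theta\in L$ for all $\theta\in T^j(v)$. We prove two claims by induction on $j$.

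*Claim A. Some $\theta\in T^j(v)$ satisfies $H_\theta\equiv G[v]$.*

For $j=0$, use (E1) and (1). For the inductive step, choose for each neighbor $u$ a type $\eta_u\in T^j(u)$ with $H_{\eta_u}\equiv G[u]$. Put $a=\lambda(v)$ and $Z=\bigcup_u o(\eta_u)=\pi((H_{\eta_u})_u)$. Then $\theta=(a,Z)$ is a type satisfying (i)–(iii). By (1), (E2) and (E1),
$$H_\theta\equiv a((H_{\eta_u})_u)\equiv a((G[u])_u)\equiv G[v].$$

*Claim B. For every $\theta\in T^j(v)$, there is an $H\equiv H_\theta$ with $H\sim_j G[v]$.*

For $j=0$, take $H_\theta$ itself. Now let $\theta=(a,Z)\in T^{j+1}(v)$. Consider all pairs $(u,\eta)$ such that $u$ is a neighbor of $v$, $\eta\in T^j(u)$ and $o(\eta)\subseteq Z$. For each pair, induction gives $H_{u,\eta}\equiv H_\eta$ with $H_{u,\eta}\sim_j G[u]$. Put $H=a((H_{u,\eta})_{(u,\eta)})$. By (i) and (ii), $H\sim_{j+1}G[v]$. By (iii), $\pi((H_\eta)_{(u,\eta)})=Z$. Hence (E2) and (1) give $H\equiv H_\theta$.

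If $G[v]\models\varphi$, then Claim A shows that $G[v]\in L$. Conversely, let $G[v]\in L$, and choose $j$ as in the definition of openness. By Claim B, $H_\theta\in L$ for all $\theta\in T^j(v)$. Thus $G[v]\models\varphi$. ∎

This proof does not say how to find the types. The size bound nevertheless makes the translation effective.

*Proof of Theorem 3.2.* Let $A$ be start-tolerant. Propositions 4.3 and 5.1 give an explicit bound $2^{O(n+s)}$ on the size of some equivalent formula. List all formulas within that bound, up to renaming of variables.

As long as the list contains two inequivalent formulas, which we can test by Fact 2.3, search for a finite pointed digraph on which they differ. Decide whether $A$ accepts it, by simulating the synchronous run until a configuration repeats. Delete the formula that disagrees with $A$. A correct formula is never deleted. So when the process ends, the list is nonempty and all its members are equivalent to $A$.

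For the lower bound, let $m=\lfloor (n-3)/2\rfloor$ and $\mathcal F\subseteq 2^{\{0,\dots,m\}}$. Take an initial waiting state and states $(i,b)$ with $0\le i\le m$ and $b\in\{0,1\}$. When a waiting node sees no waiting neighbor, it forms the set $J$ of first components that it sees. It then moves permanently to $(\min(m,1+\max J),b)$, where $\max\emptyset=-1$ and $b=1$ exactly if $J\in\mathcal F$. The states with $b=1$ are accepting.

This automaton is quasi-acyclic and asynchronous. A node whose neighbors are the ends of directed paths with lengths in $J$, one for each length, is accepted exactly if $J\in\mathcal F$. We thus obtain $2^{2^{m+1}}$ different languages. Two-state automata that never change state give $2^{2^s}$ different languages. Up to renaming, there are only $(\ell+s)^{O(\ell)}$ formulas of size at most $\ell$, so some of these languages require $\ell=2^{\Omega(n+s)}$. ∎

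## 6 Keeping time with unreliable clocks

We now prove Theorem 3.3. Under $k$-fair timings, a signal measures the length of a path up to a constant factor. Signals sent along paths of geometrically growing lengths therefore arrive in a fixed order. We use them to transmit the digits of counters, and we use the counters to certify the lengths of longer paths. The construction combines the timed signals of [KR17] with the yardstick idea of Stockmeyer [Sto74].

Put $\Delta=k(k+4)$ and $B=6\Delta$. Define the *windows* $J_\ell=[B^\ell,\,5\Delta B^\ell]$ for $\ell\ge0$. Consecutive windows are at distance at least $\Delta$.

### 6.1 The automaton

Every node is labeled as a *counter* or a *timer*. A timer's label includes a *letter* $(e,d)$, consisting of a parity $e\in\{0,1\}$ and a digit $0\le d<B$. Labels are stored in the states. The counters among the neighbors of a counter are its *predecessors*. An active node applies the rules below. Any failed check raises a permanent *alarm* flag.

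**(R1) Spark.** A counter sets a permanent *spark* flag once all its predecessors show one. If it has no predecessors, it does so at its first activation.

**(R2) Pulse.** When a timer first sees a spark, it passes through $k$ distinct *pulse states*, one per activation, and then leaves them for good.

**(R3) Recording.** A counter builds a word of letters. It stores only the last letter, the length modulo $6$, whether all digits are $0$, and whether all are $B-1$. When it sees timers in pulse states, it checks that they carry a common letter $z$. It appends $z$ if the word is empty or its last letter has the other parity. Otherwise it checks that $z$ equals the last letter.

**(R4) Comparison.** The *participants* of a counter with predecessors are the counter itself and its predecessors. The counter keeps an index $c$ modulo $3$, initially $0$, and a carry bit, initially $1$. It checks that no participant shows length $c+2$ modulo $3$. If all show $c+1$ modulo $3$, it makes three checks on their last letters:

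- all have the same parity;
- those of the predecessors have a common digit $d$;
- its own digit is $d+\text{carry}$ modulo $B$.

It then updates the carry as in base-$B$ addition and increments $c$.

**(R5) Finishing.** When all neighbors are seen to have finished and (R1)–(R4) would change nothing, the node makes a final check and *finishes*, freezing its state.

- A timer checks that it has a neighbor, and that each neighbor is a counter with all digits $B-1$ and with word length of the timer's parity.
- A counter without predecessors checks that all its digits are $0$.
- Any other counter checks that the carry is $0$ and that all participants show length $c$ modulo $3$.

A finished node is *good* if it has raised no alarm and all its neighbors are good. Otherwise it is *bad*. The automaton accepts in the bad states.

### 6.2 Independence of the timing

A node reachable from a cycle never finishes. Every other node does, because (R1)–(R4) cause only finitely many changes once it sees only finished neighbors. The *value* of a word with digits $d_1,\dots,d_m$ is $\sum_i d_iB^{i-1}$.

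**Lemma 6.1.** *Let $v$ be a node not reachable from a cycle. Whether $v$ is good does not depend on the $k$-fair timing. If it is good, the following hold under every such timing, with words and levels independent of the timing.*

- *(a) If $v$ changes state at step $t$, then every outgoing neighbor sees that state or a later one by step $t+\Delta$.*
- *(b) If $v$ is a timer, it has a level $\ell$ of its own parity. Every outgoing neighbor sees its pulse, and sees it only during $[B^\ell,4\Delta B^\ell]$.*
- *(c) If $v$ is a counter, its letters have levels $\ell_v(1)<\ell_v(2)<\cdots$ of their own parities. A letter of level $\ell$ is appended during $[B^\ell,4\Delta B^\ell]$. If the word has value $x$, then $v$ sparks during $[x+1,(x+1)\Delta]$.*

*Proof.* We argue by induction along the edges. A node with a bad neighbor is bad, so assume that all neighbors of $v$ are good.

First observe that (a) holds whenever $v$ makes at most $k+3$ changes in any $k(k+3)$ consecutive steps. Indeed, an outgoing buffer with a single entry cannot have two or more entries at each of the next $k(k+3)$ times, since that would require at least $k+3$ deletions. So the buffer catches up within that period, and the receiver is active within $k$ further steps.

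*Timers.* The final check of a timer depends only on the kinds and words of its neighbors. Suppose it succeeds. The timer makes $k+2$ changes in total, so (a) holds. Let $\ell$ be the least word length among its neighbors. A neighbor with word length $m$ has value $B^m-1$. By (a) and (c) for the neighbors, the pulse begins during $[B^\ell,2\Delta B^\ell]$. It ends within $k^2\le\Delta$ steps, and by (a) is not seen after step $4\Delta B^\ell$. Each of the $k$ pulse states is first in a given outgoing buffer for at least one time unit. So every outgoing neighbor sees the pulse, which proves (b).

*Recording.* Let $v$ be a counter, and list its neighboring timers by level. By (b), it sees all their pulses, in the windows of their levels. Hence (R3) raises no alarm exactly if, in every maximal block of equal parity in the list, all timers carry the same letter. In that case $v$ appends one letter per block, in the window of the block's least level. None of this depends on the timing. Assume from now on that (R3) raises no alarm. If $v$ has no predecessors, its final check depends only on its word.

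*Comparison.* Suppose that $v$ has predecessors. By (a) and (c), $v$ first sees a participant $y$ show length $i$ during the window $J_{\ell_y(i)}$. In particular, it sees every length of every participant. We claim that (R4) and the final check succeed if and only if

- (α) all participants' words have the same sequence of parities, the predecessors have a common word, and the value of $v$ exceeds theirs by $1$; and
- (β) $\ell_y(i)<\ell_z(i+1)$ for all participants $y,z$ and all applicable $i$.

Suppose that (α) and (β) hold. Then $v$ sees all participants show length $i$ during the window of level $\max_y\ell_y(i)$, and none shows $i+1$ until a later window. So the words are compared letter by letter, and all checks succeed.

Conversely, suppose that all checks succeed, and regard $c$ as an integer. The shown lengths then always lie in $\{c,c+1\}$, because a step to $c+2$ would be noticed. At the end they all equal $c$. So all letters have been compared, which gives (α). Moreover, $v$ sees all participants show $i$ before it sees any show $i+1$. Hence $\ell_y(i)\le\ell_z(i+1)$. Equality is impossible because consecutive letters have different parities. This gives (β).

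Conditions (α) and (β) do not depend on the timing, so neither does the verdict of $v$.

Finally, let $v$ be a good counter. Apart from sparking and finishing, it changes state only inside windows, at most twice in each. Any $k(k+3)$ consecutive steps meet at most one window, so (a) holds. If $v$ has no predecessors, it has value $0$ and sparks by step $k$. Otherwise all predecessors have value $x-1$, and the bounds on the spark follow from theirs. ∎

*Proof of Theorem 3.3.* Consistency follows from Lemma 6.1. We define counters $N(m,x)$ for $0\le x<B^m$, and timers $T(m,d)$, by induction on $m$.

- The neighbors of $N(m,x)$ are the timers $T(i,d_i)$ for $i<m$, where $x=\sum_{i<m}d_iB^i$, together with $N(m,x-1)$ if $x>0$.
- The timer $T(m,d)$ has letter $(m\bmod 2,d)$ and the single neighbor $N(m,B^m-1)$.

By the criteria in the preceding proof, all these nodes are good, and $T(m,d)$ has level $m$. If we replace the predecessor of $N(m,1)$ by $N(m',0)$ with $m'\ne m$, then (α) fails and the node becomes bad. So the pointed digraphs $N(m,0)$, for $m\ge1$, are pairwise inequivalent. By Lemma 4.2, the language is not MSO-definable. ∎

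## 7 Deciding asynchrony

The two parts of this section together prove Theorem 3.4.

### 7.1 Reading a periodic tiling off a run

A finite set of Wang tiles is *NW-deterministic* if, for all tiles $b'$ and $b$, at most one tile $g(b',b)$ fits to the right of $b'$ and below $b$. A tiling of the plane is then a map $y$ from $\mathbb Z^2$ to the tiles such that
$$y(j,i+1)=g\bigl(y(j-1,i+1),\,y(j,i)\bigr). \tag{2}$$
Mazoyer and Rapaport [MR99] proved that it is undecidable whether an NW-deterministic tile set admits a doubly periodic tiling. We reduce from this problem, as Klinkhamer and Ebnenasir [KE19] did for livelocks on rings.

Our automaton has a state $(b,e)$ for each tile $b$ and bit $e$, and one accepting state $\top$. A node labeled $b$ starts in $(b,0)$, and a node whose label encodes no tile starts in $\top$. We set
$$\delta\bigl((b,e),\{(b',e)\}\bigr)=(g(b',b),\,1-e)$$
whenever $g(b',b)$ is defined. All other transitions lead to $\top$.

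*If there is a periodic tiling, the automaton is not start-tolerant.* Let $y$ have period $m$ in both directions. Take the cycle on $\mathbb Z/m\mathbb Z$ with edges $j-1\to j$, and label node $j$ with $y(j,-j)$. By (2), node $j$ is in state $(y(j,t-j),\,t\bmod2)$ at time $t$ of the synchronous run.

Add a node $v$ with the label of node $1$ and with node $0$ as its only neighbor. In the synchronous run it behaves like node $1$ and never accepts. If the cycle has delay $1$ and $v$ has delay $0$, then $v$ sees the same state twice and accepts.

*If there is no periodic tiling, every node accepts under every timing.* Suppose that some node never accepts in some run. Then it has a neighbor. By fairness, none of its neighbors ever reaches $\top$. Hence there is a cycle $v_0\to\dots\to v_{m-1}\to v_0$ of nodes that never accept. Each of them changes state at every activation. We read their indices modulo $m$.

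Let $(b_j(i),\,i\bmod 2)$ be the state of $v_j$ after its $i$-th change, and let $t_j(i)$ be the time of that change, with $t_j(0)=0$. When making change $i+1$, node $v_j$ sees the state that $v_{j-1}$ had after some number $r_j(i)$ of changes. Thus
$$b_j(i+1)=g\bigl(b_{j-1}(r_j(i)),\,b_j(i)\bigr),\qquad t_{j-1}(r_j(i))<t_j(i+1).$$
The function $r_j$ is nondecreasing, and $r_j(i)\equiv i\pmod 2$. So $r_j(i)-i$ is nonnegative and nondecreasing. In particular, $t_{j-1}(i)<t_j(i+1)$ for all $i$ and $j$. If $r_j(i)\ge i+m$, we would obtain
$$t_j(i+1)>t_{j-1}(i+m)>t_{j-2}(i+m-1)>\dots>t_{j-m}(i+1)=t_j(i+1).$$
Therefore there are constants $0\le c_j<m$ such that, for all large $i$,
$$b_j(i+1)=g\bigl(b_{j-1}(i+c_j),\,b_j(i)\bigr). \tag{3}$$

Each equation (3) involves at most $m+1$ consecutive tuples $(b_0(i),\dots,b_{m-1}(i))$. Some block of $m+1$ consecutive tuples occurs twice in the range where (3) holds. Repeating the stretch between the two occurrences gives a solution of (3) that is defined for all $i\in\mathbb Z$ and has some period $p$.

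For this solution, put $y(j,i)=b_j(i+f_j)$, where $f_0=0$ and $f_j=f_{j-1}+1-c_j$ for all $j\in\mathbb Z$. Then (3) becomes (2), and $y$ has periods $(0,p)$ and $(mp,0)$. This is a contradiction.

So the automaton is either asynchronous or not even start-tolerant, and we cannot decide which. This proves all three undecidability claims.

### 7.2 Certifying quasi-acyclic runs

Let $A$ be quasi-acyclic with $n$ states. We treat two cases in parallel: in the *lossy case* all timings are admissible, and in the *lossless case* only the lossless ones are. The plan is to describe runs by finitely many node colors and then apply Rabin's theorem.

A *record* $x$ consists of a sequence $\sigma_x(0),\dots,\sigma_x(m_x)$ of distinct states and two maps $\alpha_x,\beta_x\colon\{1,\dots,n\}\to\{0,\dots,m_x\}$. It describes an edge. The sequence lists the states of the sender. The numbers $\alpha_x(i)$ and $\beta_x(i)$ are the positions in that list that are first in the buffer just before and just after the receiver's $i$-th change.

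Let $\sigma$ be a sequence of distinct states and $(x_e)_e$ a finite list of records. A *script* for them is a sequence $(q^j,(h_e^j)_e)_{0\le j\le M}$ with the following properties, where $S^j$ is the set of all states $\sigma_{x_e}(h^j_e)$.

1. Each $h_e^j$ goes from $0$ to $m_{x_e}$ in increments of $0$ or $1$.
2. Each step $j\ge1$ is *active*, with $q^j=\delta(q^{j-1},S^{j-1})$, or *idle*, with $q^j=q^{j-1}$. Idle steps are allowed only in the lossy case.
3. Deleting repetitions from $q^0,\dots,q^M$ gives $\sigma$, and $\delta(q^M,S^M)=q^M$.
4. If the $i$-th change of state occurs at step $j$, then $h_e^{j-1}=\alpha_{x_e}(i)$ and $h_e^j=\beta_{x_e}(i)$ for all $e$.

A set $X$ of records *supports* $\sigma$ if some list with underlying set $X$ has a script for $\sigma$. Any list obtained by adding further copies of these records then has one too.

Support is decidable. Conditions 2–4 depend only on the states $q^j$ and the sets $Y^j=\{(x_e,h^j_e)\}_e$. Call $(x,h)$ and $(x,h+1)$ successors of $(x,h)$. A sequence of sets $Y^j$ with the right first and last positions comes from a list satisfying condition 1 exactly if each element of $Y^{j-1}$ has a successor in $Y^j$ and each element of $Y^j$ has a predecessor in $Y^{j-1}$. So support is a reachability question on the finitely many pairs $(q,Y)$.

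Now assign a record to each node $v$ of a possibly infinite digraph, and write $\sigma_v,m_v,\alpha_v,\beta_v$ for its components. The *dependency graph* has vertices $(v,i)$ with $1\le i\le m_v$. It has *strict* arcs $(v,i)\to(v,i-1)$. For each edge $uv$, it also has strict arcs $(v,i)\to(u,\alpha_u(i))$ and *weak* arcs $(v,i)\to(u,\beta_u(i))$. Arcs whose target does not exist are omitted. The assignment is a *certificate* if

- **(C1)** for each $v$, we have $\sigma_v(0)=\delta_0(\lambda(v))$, and the set of records of its neighbors supports $\sigma_v$;
- **(C2)** no walk in the dependency graph uses strict arcs infinitely often.

**Lemma 7.1.** *The automaton $A$ is inconsistent for admissible timings if and only if some possibly infinite tree, with edges directed toward the root, has two certificates of which exactly one has a state of $F$ in the sequence of the root. This condition is decidable.*

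*Proof.* Suppose that two admissible runs on $G$ disagree at $v$. Unravel $G[v]$ into the tree of walks ending in $v$. For each run, give every non-root node the record of the first edge of its walk, with unused values set to $0$. Give the root the state sequence of $v$. The run supplies the scripts, once we truncate it after it stabilizes and, in the lossless case, omit the steps at which the receiver is inactive. The time of a change decreases along strict arcs and does not increase along weak ones. So (C1) and (C2) hold.

Conversely, take a tree with two such certificates. We may keep, at each node, only one child for each pair of records. The branching is then bounded by a computable number $r$. Condition (C1) is local and computable, and (C2) is an $\omega$-regular condition on each branch. So the trees in question are described by an MSO formula over the full $r$-ary tree. Satisfiability of such formulas is decidable, and satisfiable ones have regular models [Rab69, Rab72]. This proves decidability.

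Identifying isomorphic subtrees of a regular model gives a finite digraph with two certificates, since dependency walks lift to the tree. Replace each node by $N$ copies, and each edge by all edges between the respective copies. Both certificates carry over. For large $N$, each node has, for each certificate, a script for the list of records of its actual neighbors. It remains to realize such a system of scripts by an admissible timing.

Form a digraph on the script steps $(v,j)$, $j\ge1$. It has strict arcs $(v,j)\to(v,j-1)$. For each edge $uv$ with $h^j_{uv}\ge1$, it has a weak arc from $(v,j)$ to the step at which $u$ makes its $h^j_{uv}$-th change.

We claim that no cycle contains a strict arc. Every cycle contains weak arcs, so cut it at their targets. Each piece starts at the step $(v,j)$ of some $i$-th change, descends to a step $(v,j')$ with $j'\le j$, and moves to the $h$-th change of a neighbor $u$. Here $h\le\beta_u(i)$, and $h\le\alpha_u(i)$ if $j'<j$. So the dependency graph has a walk from $(v,i)$ to $(u,h)$, and it contains a strict arc if $j'<j$. A cycle with a strict arc would thus violate (C2).

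We can therefore assign positive times to the script steps, decreasing along strict arcs and nonincreasing along weak ones. At the time of $(v,j)$, activate $v$ unless the step is idle, and activate the edges $uv$ with $h^j_{uv}>h^{j-1}_{uv}$. After the last of these times, activate everything. This timing is admissible. The weak arcs ensure that every requested deletion is possible, so by induction on time the run follows the scripts. By condition 3, it then stays constant. The two resulting runs disagree at a copy of the root. ∎

## 8 Perspectives

Two quantitative questions remain open.

### 8.1 How many states does quasi-acyclicity cost?

Our bound on formula size is optimal. However, converting the formula back by Fact 2.2 gives a quasi-acyclic automaton with $2^{2^{O(n+s)}}$ states. We have no matching lower bound for this conversion.

### 8.2 Can the formula be found efficiently?

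The formula of Theorem 3.2 has size polynomial in the transition table, but our algorithm finds it by exhaustive elimination. We do not know whether it can be computed in polynomial time.

## References

[AHK25] V. Ahvonen, D. Heiman, A. Kuusisto. *Graph neural networks and MSO.* arXiv:2505.07816, 2025.

[AHKL24] V. Ahvonen, D. Heiman, A. Kuusisto, C. Lutz. *Logical characterizations of recurrent graph neural networks with reals and floats.* NeurIPS 2024. arXiv:2405.14606.

[Bon26] B. Bonet. *Recurrent graph neural networks with set-based aggregation.* arXiv:2609.15932, 2026.

[CDK25] T. Colcombet, A. Doumane, D. Kuperberg. *Tree algebras and bisimulation-invariant MSO on finite graphs.* ICALP 2025.

[ER20] J. Esparza, F. Reiter. *A classification of weak asynchronous models of distributed computing.* CONCUR 2020. arXiv:2007.03291.

[HJK+15] L. Hella, M. Järvisalo, A. Kuusisto, J. Laurinharju, T. Lempiäinen, K. Luosto, J. Suomela, J. Virtema. *Weak models of distributed computing, with connections to modal logic.* Distributed Computing 28:31–53, 2015.

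[KE19] A. Klinkhamer, A. Ebnenasir. *On the verification of livelock-freedom and self-stabilization on parameterized rings.* ACM Transactions on Computational Logic 20(3), 2019.

[Koz88] D. Kozen. *A finite model theorem for the propositional μ-calculus.* Studia Logica 47:233–241, 1988.

[KR17] A. Kuusisto, F. Reiter. *Emptiness problems for distributed automata.* GandALF 2017, EPTCS 256:210–222.

[Kuu13] A. Kuusisto. *Modal logic and distributed message passing automata.* CSL 2013, LIPIcs 23:452–468.

[KW02] R. Küsters, T. Wilke. *Deciding the first level of the μ-calculus alternation hierarchy.* FSTTCS 2002.

[Lib04] L. Libkin. *Elements of Finite Model Theory.* Springer, 2004.

[MR99] J. Mazoyer, I. Rapaport. *Global fixed point attractors of circular cellular automata and periodic tilings of the plane: undecidability results.* Discrete Mathematics 199:103–122, 1999.

[Rab69] M. O. Rabin. *Decidability of second-order theories and automata on infinite trees.* Transactions of the AMS 141:1–35, 1969.

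[Rab72] M. O. Rabin. *Automata on Infinite Objects and Church's Problem.* AMS, 1972.

[Rei17] F. Reiter. *Asynchronous distributed automata: a characterization of the modal mu-fragment.* ICALP 2017, LIPIcs 80:100:1–100:14.

[Rei18] F. Reiter. *Distributed Automata and Logic.* PhD thesis, Paris, 2017. arXiv:1805.06238, 2018.

[SE89] R. S. Streett, E. A. Emerson. *An automata theoretic decision procedure for the propositional mu-calculus.* Information and Computation 81:249–264, 1989.

[Sto74] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic.* PhD thesis, MIT, 1974.
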